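\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\real}{\operatorname{real}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\huaEnd}{\mathcal{E}\!nd}
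\newcommand{\huaHom}{\mathcal{H}\!om}
\newcommand{\Lt}{\otimes^{\mathrm L}}
\newcommand{\dMod}{d\text{-}\operatorname{Mod}}
\newcommand{\dmod}{d\text{-}\operatorname{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bB}{\overline{B}}
\newcommand{\bP}{\overline{\PP}}
\newcommand{\bG}{\overline{\Gamma}}

\begin{document}

\title[A universal derived equivalence]{A universal derived equivalence behind the higher silting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a $(d+1)$-term silting object over a $d$-truncated non-positive dg algebra $A$, and let $B$ be its $d$-truncated dg endomorphism algebra. We show that the equivalences of Brenner-Butler type between $A$ and $B$, due to Liu and Zhou, are always restrictions of a derived equivalence between $d$-truncated dg algebras $\bA$ and $\bB$. No finiteness of $A$ and no vanishing of negative self-extensions of $\PP$ is assumed. The homomorphism $A\to\bA$ has a universal property, its kernel on cohomology has square zero, and it is the colimit of the iterated truncated endomorphism algebras. For proper $A$ the iteration stops if $\PP$ has two terms. For every $d\geq2$ it can fail to stop when $\PP$ has three terms. We also determine how far the endomorphism algebra can be truncated if the second object of the theorem is to remain silting.
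\end{abstract}

\maketitle

%==================================================%
\section{Introduction}\label{sec:intro}
%==================================================%

The theorem of Brenner and Butler \cite{BB,HR} compares the modules over an algebra with those over the endomorphism algebra of a tilting module, by means of one torsion pair on each side. It is explained by a derived equivalence between the two algebras \cite{Ha,Ric}. For silting complexes \cite{KV}, such an equivalence is in general not available. Nevertheless, following \cite{HKM}, Buan and Zhou \cite{BZ} extended the comparison of torsion pairs to all 2-term silting complexes. A proof by dg methods was given in \cite{XYZ}.

For longer complexes, torsion pairs are replaced by $s$-torsion pairs \cite{AET} in extended module categories \cite{G,Z,HZ}. Let $d\geq1$, and let $A$ be a non-positive dg algebra which is $d$-truncated, i.e., $H^i(A)=0$ for $i\leq-d$. We write $\dMod A$ for the category of objects of $D(A)$ with cohomology in degrees $[-d+1,0]$, and $\dmod A$ for the subcategory of those with finite-dimensional cohomology. A $(d+1)$-term silting object $\PP\in\per A$ determines the subcategories
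\begin{align*}
\T(\PP)&=\{M\in\dMod A\mid\Hom(\PP,M[i])=0\text{ for }i>0\},\\
\F(\PP)&=\{M\in\dMod A\mid\Hom(\PP,M[i])=0\text{ for }i\leq0\}.
\end{align*}
Put $\Gamma=\sigma^{\leq0}\huaEnd_A(\PP)$ and $B=\sigma^{\geq-d+1}\Gamma$. Restriction to $\Gamma$ followed by $-\Lt_\Gamma\PP$ is a triangle functor $\real_\PP\colon D(B)\to D(A)$.

Working with proper $A$ and finite-dimensional modules, Liu and Zhou \cite[Theorem~1.1]{LZ} found an $s$-torsion pair $(\X(\PP),\Y(\PP))$ over $B$ and equivalences
\begin{equation}\label{eq:BB}
\real_\PP\colon\Y(\PP)\xrightarrow{\simeq}\T(\PP),\qquad
\real_\PP[-d]\colon\X(\PP)\xrightarrow{\simeq}\F(\PP).
\end{equation}
They showed that this pair is induced by a silting object $\QQ$ over $B$, and they constructed a homomorphism $\vartheta\colon A\to C$ to the $d$-truncated dg endomorphism algebra of $\QQ$. It is a quasi-isomorphism if and only if
\begin{equation}\label{eq:cond}
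\Hom(\PP,\PP[i])=0\quad\text{for all }i\leq-d.
\end{equation}
Under this condition $\real_\PP$ is an equivalence. Without it, their theorem does not describe $C$ or the kernel of $\vartheta$, and $C$ need not be derived equivalent to $B$.

When $d=1$ and $A$ is a finite-dimensional algebra, more is known. Han and He \cite{HH} proved that the iteration of $A\to C$ stops after finitely many steps, at the largest quotient of $A$ over which $\PP$ becomes tilting, and that the kernel has square zero. Their proof, which covers arbitrary torsion pairs, uses a descending chain of full subcategories of the module category. For $d>1$ there is no such chain, because restriction along $\vartheta$ need not be fully faithful \cite[Example~5.4]{LZ}.

In this paper, we obtain a derived equivalence for every $d$ without assuming \eqref{eq:cond}, and we also drop properness. We say that $\PP$ has \emph{length at most $\ell$} if some shift of it is $(\ell+1)$-term. The following statement collects Theorems~\ref{thm:universal}, \ref{thm:main} and~\ref{thm:tower} and Corollary~\ref{cor:theta}.

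\begin{theorem}\label{thm:A}
Let $A$ be any $d$-truncated non-positive dg algebra, and let $\PP\in\per A$ be a $(d+1)$-term silting object. There exists a homomorphism $\pi\colon A\to\bA$ of $d$-truncated non-positive dg algebras with the properties below. Here $\bP=\PP\Lt_A\bA$, its $d$-truncated dg endomorphism algebra is $\bB$, and $\rho\colon B\to\bB$ is the induced homomorphism.
\begin{enumerate}
\item The object $\bP$ is a $(d+1)$-term silting object satisfying \eqref{eq:cond}. Thus $\real_{\bP}\colon D(\bB)\to D(\bA)$ is a triangle equivalence.
\item We have $\pi_*\circ\real_{\bP}\cong\real_\PP\circ\rho_*$, and the restriction functors $\pi_*$ and $\rho_*$ induce equivalences
\[\T(\bP)\simeq\T(\PP),\quad\F(\bP)\simeq\F(\PP),\quad\X(\bP)\simeq\X(\PP),\quad\Y(\bP)\simeq\Y(\PP).\]
So both equivalences \eqref{eq:BB} are restrictions of the derived equivalence in {\rm(1)}. All these functors preserve and reflect finite-dimensionality of cohomology.
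\item Let $g\colon A\to A'$ be a homomorphism to a $d$-truncated non-positive dg algebra such that $\PP\Lt_AA'$ satisfies \eqref{eq:cond}. Then $g$ factors through $\pi$, uniquely up to homotopy under $A$.
\item The dg algebra $\bA$ is quasi-isomorphic to the colimit of the sequence $A=A_0\to A_1\to A_2\to\cdots$ obtained by iterating $\vartheta\colon A\to C$.
\item Each of $\pi$, $\rho$ and $\vartheta$ is surjective on $H^0$, and its kernel on $H^*$ is an ideal of square zero.
\item The functor $\vartheta_*\colon\dMod C\to\dMod A$ is fully faithful if and only if $H^i(\vartheta)$ is bijective for $i>-d+1$ and surjective for $i=-d+1$. This is the case whenever $\PP$ has length at most $1$.
\end{enumerate}
\end{theorem}

For $d=1$ and finite-dimensional $A$, the algebra $H^0(\bA)$ is the quotient of Han and He, and Theorem~\ref{thm:A} is essentially contained in \cite{BZ,HH}. Their finiteness theorem, however, does not extend to higher $d$. The next result (Theorems~\ref{thm:tower}, \ref{thm:infinite} and~\ref{thm:noproper}) finds the exact length at which it breaks down. It also shows that non-proper algebras cannot be avoided in Theorem~\ref{thm:A}.

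\begin{theorem}\label{thm:B}
\begin{enumerate}
\item If $A$ is proper and $\PP$ has length at most $1$, then $A_n\to A_{n+1}$ is a quasi-isomorphism for all $n\geq\dim H^{-d+1}(A)$. In particular, $\bA$ is proper.
\item For every $d\geq2$, there exist a proper $A$ and a $3$-term silting object $\PP$ such that $\bA$ is not proper and no map $A_n\to A_{n+1}$ is a quasi-isomorphism. For $d=2$, one can take for $A$ an ordinary finite-dimensional algebra.
\item For every $d\geq6$, there exist a proper $A$ and a $(d+1)$-term silting object $\PP$ such that no homomorphism from $A$ to a proper $d$-truncated non-positive dg algebra has properties {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:A}.
\end{enumerate}
\end{theorem}

We do not know whether (3) holds for $2\leq d\leq5$.

We also sharpen the part of \cite[Theorem~1.1]{LZ} concerning $\QQ$. This object stays silting if $\Gamma$ is truncated one step further, but in general not two steps further (Proposition~\ref{prop:Q} and Example~\ref{ex:sharp}). It was left open in \cite[Section~4.5]{XYZ} whether the second object is silting over the ordinary algebra $\End(\PP)$; see the introduction of \cite{LZ}. The answer is yes for three terms and no for four terms.

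The main idea is to regard $A$ as a bimodule. The category of $A$-bimodules has two $t$-structures, one from $A$ and one from $\Gamma$, and the iteration truncates alternately with respect to them. Alternating truncation as a way of joining $t$-structures is due to Broomhead, Pauksztello and Ploog \cite{BPP}, who also showed that it need not terminate. What we add is that this particular join is compatible with the tensor product of bimodules and does not affect $\T(\PP)$ and $\F(\PP)$. The universal property then comes from a small object argument in the style of Bousfield \cite{Bo}.

Section~\ref{sec:pre} fixes notation for silting objects and bimodules. In Section~\ref{sec:change}, we compare $s$-torsion pairs along a homomorphism of dg algebras and deduce the silting theorem without properness. Section~\ref{sec:univ} constructs $\bA$, and Section~\ref{sec:iter} relates it to the iterated endomorphism algebras. Section~\ref{sec:proper} contains the examples for Theorem~\ref{thm:B}.

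\subsection*{Convention}
All algebras are over a field $\kk$, and $\otimes=\otimes_\kk$. Modules are right dg modules, and gradings are cohomological. A dg algebra is \emph{non-positive} if it vanishes in positive degrees, and \emph{proper} if its total cohomology is finite-dimensional. Subcategories are full and closed under isomorphisms. For subcategories $\X,\Y$ of a triangulated category, $\X*\Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. The \emph{fibre} of a morphism $u$ is $\fib u=\cone(u)[-1]$. Unadorned $\Hom$ is taken in the relevant derived category. For a path algebra, $P_v$, $I_v$ and $S_v$ are the projective, injective and simple modules at a vertex $v$, and an arrow $i\to j$ gives a map $P_j\to P_i$.

%==================================================%
\section{Preliminaries}\label{sec:pre}
%==================================================%

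\subsection{Dg algebras and change of rings}\

We refer to \cite{Ke} for derived categories of dg algebras. For a dg module or bimodule $X$, we write $X\in D^{\leq n}$ if $H^i(X)=0$ for $i>n$, and similarly $X\in D^{\geq n}$.

Let $A$ be a non-positive dg algebra. These conditions define the standard $t$-structures on $D(A)$ and on $D(A^e)$, where $A^e=A^{\op}\otimes A$. Their truncation functors are denoted by $\sigma^{\leq n}$ and $\sigma^{\geq n}$. A module in $D^{\leq a}$ has a semi-free resolution generated in degrees at most $a$. Hence
\begin{equation}\label{eq:est}
X\in D^{\leq a}\text{ and }Y\in D^{\leq b}\quad\Longrightarrow\quad X\Lt_AY\in D^{\leq a+b}.
\end{equation}
We will use this estimate without further mention.

Let $g\colon A\to A'$ be a homomorphism of non-positive dg algebras, and let $J\in D(A^e)$ be its fibre. The functor $g^*=-\Lt_AA'$ is left adjoint to the restriction $g_*$. Write $\eta$ and $\varepsilon$ for the unit and the counit. For $M\in D(A)$ and $U\in D(A')$, we have
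\begin{equation}\label{eq:unit}
\fib\eta_M\cong M\Lt_AJ\quad\text{and}\quad g_*(\fib\varepsilon_U)\cong g_*U\Lt_AJ[1].
\end{equation}
The second isomorphism follows from the first and from $g_*(\varepsilon_U)\circ\eta_{g_*U}=1$.

\subsection{Silting objects and bimodules}\label{subsec:silt}\

An object $M$ of a triangulated category $\mathcal D$ is \emph{silting} if $\thick M=\mathcal D$ and $\Hom(M,M[i])=0$ for $i>0$. An object is \emph{$(\ell+1)$-term with respect to $M$} if it belongs to $\add M*\add M[1]*\cdots*\add M[\ell]$. In $\per A$, we take $M=A$ unless stated otherwise. The following is a standard consequence of the co-$t$-structure attached to $M$; see \cite[Proposition~2.8]{IY} and \cite[Lemma~2.3]{XYZ}.

\begin{lemma}\label{lem:term}
Let $M$ and $N$ be silting objects of $\per A$. The following are equivalent:
\begin{enumerate}
\item $N$ is $(\ell+1)$-term with respect to $M$;
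\item $M[\ell]$ is $(\ell+1)$-term with respect to $N$;
\item $\RHom(M,N)\in D^{\leq0}$ and $\RHom(N,M)\in D^{\leq\ell}$.
\end{enumerate}
\end{lemma}

Let $\PP\in\per A$ be a $(d+1)$-term silting object, represented by a $K$-projective module. Put $\Gamma=\sigma^{\leq0}\huaEnd_A(\PP)$ and $\PP^\vee=\RHom_A(\PP,A)$. Then $\PP$ is a $\Gamma$-$A$-bimodule and $\PP^\vee$ is an $A$-$\Gamma$-bimodule. By derived Morita theory \cite[Section~6]{Ke}, there are isomorphisms of bimodules
\[\PP\Lt_A\PP^\vee\cong\Gamma\quad\text{and}\quad\PP^\vee\Lt_\Gamma\PP\cong A.\]
The functors $\RHom_A(\PP,-)\cong-\Lt_A\PP^\vee$ and $\RHom_\Gamma(\PP^\vee,-)\cong-\Lt_\Gamma\PP$ are mutually inverse equivalences between $D(A)$ and $D(\Gamma)$. They preserve compact objects, and hence finite-dimensionality of total cohomology. Since $\PP$ is $(d+1)$-term,
\begin{equation}\label{eq:Pbounds}
\PP\in D^{\leq0}\quad\text{and}\quad\PP^\vee\in D^{\leq d}.
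\end{equation}
If $\PP$ has length at most $\ell$, then $\PP\in D^{\leq-a}$ and $\PP^\vee\in D^{\leq a+\ell}$ for some integer $a$.

Transporting the standard $t$-structure of $D(\Gamma)$ gives a $t$-structure $(D(\PP)^{\leq0},D(\PP)^{\geq0})$ on $D(A)$, with truncation functors $\sigma_\PP^{\leq n}$ and $\sigma_\PP^{\geq n}$. By \eqref{eq:Pbounds}, we have
\[D(A)^{\leq-d}\subseteq D(\PP)^{\leq0}\subseteq D(A)^{\leq0},\qquad D(A)^{\geq1}\subseteq D(\PP)^{\geq1}\subseteq D(A)^{\geq-d+1}.\]
Therefore
\[\T(\PP)=D(\PP)^{\leq0}\cap D(A)^{\geq-d+1}\quad\text{and}\quad\F(\PP)=D(\PP)^{\geq1}\cap D(A)^{\leq0}.\]
The same inclusions show that $\sigma_\PP^{\leq0}$ and $\sigma_\PP^{\geq1}$ preserve $\dMod A$, and that the standard truncations $\sigma^{\leq-d}$ and $\sigma^{\geq-d+1}$ preserve $D(\PP)^{[-d+1,0]}$. So $(\T(\PP),\F(\PP))$ and $(\F(\PP)[d],\T(\PP))$ are $s$-torsion pairs in these two categories; cf.\ \cite{Z,HZ}. Here an \emph{$s$-torsion pair} in $\mathcal H$ is a pair $(\T,\F)$ with $\mathcal H=\T*\F$ and $\Hom(\T,\F[i])=0$ for $i=0,-1$.

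For an $A$-bimodule $X$, we define
\[X^\PP=\PP\Lt_AX\Lt_A\PP^\vee\in D(\Gamma^e).\]
The functor $X\mapsto X^\PP$ is a triangle equivalence $D(A^e)\to D(\Gamma^e)$, with
\[A^\PP\cong\Gamma\quad\text{and}\quad(X\Lt_AY)^\PP\cong X^\PP\Lt_\Gamma Y^\PP.\]
For a homomorphism $g\colon A\to A'$, adjunction gives
\begin{equation}\label{eq:End}
\RHom_{A'}(g^*\PP,g^*\PP)\cong\RHom_A(\PP,\PP\Lt_AA')\cong(A')^\PP.
\end{equation}
Under this isomorphism, $g^\PP\colon\Gamma\to(A')^\PP$ is the map induced by the functor $g^*$. The object $g^*\PP$ is always a $(d+1)$-term generator of $\per A'$. So it is silting if and only if $(A')^\PP\in D^{\leq0}$.

%==================================================%
\section{Change of dg algebras}\label{sec:change}
%==================================================%

In this section, $A$ is a non-positive dg algebra and $\PP\in\per A$ is a $(d+1)$-term silting object. We single out a class of homomorphisms which leave $\T(\PP)$ and $\F(\PP)$ unchanged.

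\begin{definition}
A homomorphism $g\colon A\to A'$ of non-positive dg algebras is \emph{$\PP$-connected} if its fibre $J$ satisfies
\[J\Lt_A\PP^\vee\in D^{\leq0}\quad\text{and}\quad\PP\Lt_AJ\in D^{\leq-d}.\]
\end{definition}

For such $g$, the bounds \eqref{eq:Pbounds} give $J\in D^{\leq0}$ and $J^\PP\in D^{\leq0}$. Moreover,
\begin{equation}\label{eq:JJ}
\begin{aligned}
J\Lt_AJ&\cong(J\Lt_A\PP^\vee)\Lt_\Gamma(\PP\Lt_AJ)\in D^{\leq-d},\\
J^\PP\Lt_\Gamma J^\PP&\cong(\PP\Lt_AJ)\Lt_A(J\Lt_A\PP^\vee)\in D^{\leq-d}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:change}
Let $g\colon A\to A'$ be $\PP$-connected with fibre $J$, and let $\PP'=g^*\PP$.
\begin{enumerate}
\item The object $\PP'$ is a $(d+1)$-term silting object in $\per A'$.
\item The functor $g_*$ induces equivalences $\T(\PP')\to\T(\PP)$ and $\F(\PP')\to\F(\PP)$. If $U,V\in\dMod A'$, and if $U\in\T(\PP')$ or $V\in\F(\PP')$, then $g_*$ induces bijections
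\[\Hom(U,V[i])\cong\Hom(g_*U,g_*V[i]),\quad i\leq1.\]
\item The map $H^0(g)$ is surjective. If $A$ is $d$-truncated, then $(\ker H^*(g))^2=0$.
\item Suppose that $A'$ is $d$-truncated. Then $g_*\colon\dMod A'\to\dMod A$ is fully faithful if and only if $J\in D^{\leq-d+1}$. If $A$ and $A'$ are proper, the same criterion holds for $g_*\colon\dmod A'\to\dmod A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the triangle $J^\PP\to\Gamma\to(A')^\PP\to J^\PP[1]$ shows that $(A')^\PP\in D^{\leq0}$.

For (2), we have $\Hom(\PP',U[i])\cong\Hom(\PP,g_*U[i])$. So $g_*$ is $t$-exact for the $t$-structures of $\PP'$ and $\PP$, as well as for the standard ones. Furthermore, $\T(\PP')$ and $\F(\PP')$ are the preimages of $\T(\PP)$ and $\F(\PP)$ under $g_*$. For $M\in D(A)$, we have
\begin{align}
M\in D(\PP)^{\leq0}&\ \Longrightarrow\ M\Lt_AJ\cong(M\Lt_A\PP^\vee)\Lt_\Gamma(\PP\Lt_AJ)\in D(A)^{\leq-d},\label{eq:impT}\\
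M\in D(A)^{\leq0}&\ \Longrightarrow\ M\Lt_AJ\in D(\PP)^{\leq0}.\label{eq:impF}
\end{align}
If $M\in\T(\PP)$, then $\sigma^{\geq-d+1}(\eta_M)$ is invertible by \eqref{eq:unit} and \eqref{eq:impT}. Thus $M\cong g_*\sigma^{\geq-d+1}g^*M$. If $M\in\F(\PP)$, then \eqref{eq:impF} gives $M\cong g_*\sigma_{\PP'}^{\geq1}g^*M$ in the same way. Hence both restricted functors are dense.

Put $K_U=\fib\varepsilon_U$. By adjunction, there is an exact sequence
\begin{equation}\label{eq:les}
\Hom(K_U[1],V[i])\to\Hom(U,V[i])\xrightarrow{g_*}\Hom(g_*U,g_*V[i])\to\Hom(K_U,V[i]).
\end{equation}
Let $i\leq1$. If $U\in\T(\PP')$, then $K_U\in D^{\leq-d-1}$ by \eqref{eq:unit} and \eqref{eq:impT}, whereas $V[i]\in D^{\geq-d}$. If $V\in\F(\PP')$, then $V[i]\in D(\PP')^{\geq0}$, whereas $K_U\in D(\PP')^{\leq-1}$ by \eqref{eq:impF}. In both cases the outer terms of \eqref{eq:les} vanish.

For (3), surjectivity follows from $J\in D^{\leq0}$. The ideal $\ker H^*(g)$ is the image of $H^*(J)$. So a product of two of its elements lies in the image of $H^*(J\Lt_AJ)\to H^*(A)$. By \eqref{eq:JJ}, this map is zero when $A$ is $d$-truncated.

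For (4), suppose first that $J\in D^{\leq-d+1}$. Then $K_U\in D^{\leq-d}$ for all $U\in\dMod A'$, and we apply \eqref{eq:les} with $i=0$.

Conversely, suppose that $g_*$ is fully faithful, and put $K=K_{A'}\in D^{\leq-1}$. The counit $\varepsilon_{A'}$ is surjective on $H^0$ and hence a retraction. So full faithfulness gives $\Hom(K,V)=0$ for all $V\in\dMod A'$. If the top nonzero cohomology of $K$ were in a degree $j\geq-d+1$, then $V=H^j(K)[-j]$ would contradict this. Thus $K\in D^{\leq-d}$, that is, $A'\Lt_AJ\in D^{\leq-d+1}$. Now the triangle
\[J\Lt_AJ\to J\to A'\Lt_AJ\to J\Lt_AJ[1]\]
and \eqref{eq:JJ} show that $J\in D^{\leq-d+1}$. If $A$ and $A'$ are proper, then $A'\Lt_AA'$ has finite-dimensional cohomology in each degree. So does its summand $K$, and the test object $V$ lies in $\dmod A'$.
\end{proof}

Let $B=\sigma^{\geq-d+1}\Gamma$, with projection $p\colon\Gamma\to B$, and let $\real_\PP=p_*(-)\Lt_\Gamma\PP$. We define
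\begin{align*}
\X(\PP)&=\{N\in\dMod B\mid\real_\PP N\in\F(\PP)[d]\},\\
\Y(\PP)&=\{N\in\dMod B\mid\real_\PP N\in\T(\PP)\}.
\end{align*}
The next statement removes the finiteness assumptions from \cite[Theorem~1.1(1),(2)]{LZ}.

\begin{corollary}\label{cor:BB}
The functor $\real_\PP$ induces an equivalence $\dMod B\to D(\PP)^{[-d+1,0]}$, and it is bijective on $\Hom(U,V[i])$ for $U,V\in\dMod B$ and $i\leq1$. Consequently, $(\X(\PP),\Y(\PP))$ is an $s$-torsion pair in $\dMod B$, and the functors \eqref{eq:BB} are equivalences.
\end{corollary}

\begin{proof}
Regard $\Gamma$ as a $(d+1)$-term silting object over itself. Since $\ker p\in D^{\leq-d}$, the homomorphism $p$ is $\Gamma$-connected. We have $\T(\Gamma)=\dMod\Gamma$ and $\T(B)=\dMod B$. Now compose the equivalence of Proposition~\ref{prop:change}(2) with $-\Lt_\Gamma\PP$.
\end{proof}

We turn to the second silting object, allowing an arbitrary level of truncation. For $m\geq1$, let $p_m\colon\Gamma\to B_m=\sigma^{\geq-m+1}\Gamma$ be the projection. Let $\widetilde\QQ$ be a $K$-projective $A$-$\Gamma$-bimodule representing $\PP^\vee[d]$, and put
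\[\QQ_m=\widetilde\QQ\otimes_\Gamma B_m.\]
Then $\QQ=\QQ_d$ is the object considered in \cite{LZ}.

\begin{proposition}\label{prop:Q}
The left action of $A$ on $\QQ_m$ fits into a triangle in $D(A^e)$:
\begin{equation}\label{eq:triQ}
\PP^\vee\Lt_\Gamma\ker p_m\Lt_\Gamma\PP\to A\to\huaEnd_{B_m}(\QQ_m)\to\PP^\vee\Lt_\Gamma\ker p_m\Lt_\Gamma\PP[1].
\end{equation}
If $m\geq d-1$, then $\QQ_m$ is a $(d+1)$-term silting object in $\per B_m$. Moreover, $\T(\QQ)=\X(\PP)$ and $\F(\QQ)=\Y(\PP)$.
\end{proposition}

\begin{proof}
We have $\huaEnd_{B_m}(\QQ_m)\cong\huaHom_\Gamma(\widetilde\QQ,\widetilde\QQ\otimes_\Gamma B_m)$. The action map is the composite of the quasi-isomorphism $A\to\huaHom_\Gamma(\widetilde\QQ,\widetilde\QQ)$ with the map induced by $p_m$. Since $\RHom_\Gamma(\PP^\vee,-)\cong-\Lt_\Gamma\PP$, it is identified with $\PP^\vee\Lt_\Gamma p_m\Lt_\Gamma\PP$. This gives \eqref{eq:triQ}.

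By Lemma~\ref{lem:term}, $\widetilde\QQ$ is a $(d+1)$-term silting object in $\per\Gamma$. So $\QQ_m$ is a $(d+1)$-term generator of $\per B_m$. The first term of \eqref{eq:triQ} lies in $D^{\leq d-m}$. If $m\geq d-1$, then the fourth term lies in $D^{\leq0}$, and hence so does the third. Thus $\QQ_m$ is silting.

The last assertion follows from $\RHom_B(\QQ,N)\cong\real_\PP(N)[-d]$ for $N\in D(B)$.
\end{proof}

In particular, for a 3-term silting object $\PP$, the object $\QQ_1$ is silting over the ordinary algebra $B_1=\End(\PP)$. The bound $m\geq d-1$ is optimal.

\begin{example}\label{ex:sharp}
Let $d\geq3$ and $m=d-2$. Let $\Gamma$ be the graded path algebra of $1\xrightarrow{x}2\xrightarrow{y}3$, with $|x|=0$, $|y|=-m$ and zero differential. We have $S_1\cong\cone(P_2\xrightarrow{x}P_1)$ and $S_2\cong\cone(P_3[m]\xrightarrow{y}P_2)$. So
\[\widetilde\QQ=P_1\oplus S_1\oplus S_2[1]\]
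is a $(d+1)$-term generator of $\per\Gamma$. Each of its three summands has derived endomorphism algebra $\kk$. The only other nonzero $\RHom$'s between them are $\RHom(P_1,S_1)=\kk$ and $\RHom(S_1,S_2[1])=\kk$. Hence $\widetilde\QQ$ is tilting, and $A=\End(\widetilde\QQ)$ is the linear Nakayama algebra with three simples and radical square zero.

Let $\PP\in\per A$ be the image of $\Gamma$ under the derived equivalence sending $\widetilde\QQ$ to $A[d]$. By Lemma~\ref{lem:term}, it is a $(d+1)$-term silting complex. Here $B_m=\Gamma/(y)$, and $\QQ_m$ has the summands $P_1$ and $P_2[1]$. The arrow $x$ gives $\Hom(P_2[1],P_1[1])\neq0$, so $\QQ_m$ is not silting. For $d=3$, we have $B_m=\End(\PP)$.
\end{example}

%==================================================%
\section{The universal algebra}\label{sec:univ}
%==================================================%

From now on, $A$ is $d$-truncated. Let $\U=\U(\PP)$ be the smallest subcategory of $D(A^e)$ which is closed under coproducts, extensions and $[1]$, and which contains
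\[\U_1=\{X\mid X\in D^{\leq-d}\}\quad\text{and}\quad\U_2=\{X\mid X^\PP\in D^{\leq-d}\}.\]
We also define
\[\W=\W(\PP)=\{X\in D(A^e)\mid X\in D^{\geq-d+1}\text{ and }X^\PP\in D^{\geq-d+1}\}.\]
By \eqref{eq:End}, for a homomorphism $g\colon A\to A'$, we have $A'\in\W$ if and only if $A'$ is $d$-truncated and $g^*\PP$ satisfies \eqref{eq:cond}.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item $\Hom(\U,\W)=0$.
\item Morphisms with fibre in $\U$ are closed under composition. If $X_0\to X_1\to\cdots$ are morphisms of dg bimodules with fibres in $\U$, then $X_0\to\colim X_n$ has fibre in $\U$.
\item If $Y$ and $Y^\PP$ belong to $D^{\leq0}$, then $Y\Lt_AU$ and $U\Lt_AY$ belong to $\U$ for all $U\in\U$.
\item For $U\in\U$, we have $U\Lt_A\PP^\vee\in D^{\leq0}$ and $\PP\Lt_AU\in D^{\leq-d}$. In particular, $U$ and $U^\PP$ belong to $D^{\leq0}$. If $\PP$ has length at most $\ell$, then $U\in D^{\leq\ell-d}$.
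\item Let $g\colon A\to A'$ be a homomorphism of $d$-truncated non-positive dg algebras such that $g^*\PP$ is silting. Then restriction of bimodules sends $\U(g^*\PP)$ into $\U(\PP)$ and $\W(g^*\PP)$ into $\W(\PP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), the first assertion is the octahedral axiom. For the second, let $F_n$ be the fibre of $X_0\to X_n$. The fibre of $X_0\to\colim X_n$ is the cone of an endomorphism of $\bigoplus F_n$, so it belongs to $\U$.

Each of the remaining assertions about objects of $\U$ is stable under coproducts, extensions and $[1]$. For (1), this uses $\W[-1]\subseteq\W$. So it suffices to treat $\U_1$ and $\U_2$. Then (1) is clear, and (3) follows from \eqref{eq:est} applied over $A$ and over $\Gamma$, respectively.

For (4), the case $U\in\U_1$ follows from \eqref{eq:Pbounds}. For $U\in\U_2$, use the isomorphisms
\[U\Lt_A\PP^\vee\cong\PP^\vee\Lt_\Gamma U^\PP,\quad\PP\Lt_AU\cong U^\PP\Lt_\Gamma\PP,\quad U\cong\PP^\vee\Lt_\Gamma U^\PP\Lt_\Gamma\PP.\]

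For (5), note that $(g^*\PP)^\vee\cong A'\Lt_A\PP^\vee$. So $X^{g^*\PP}\cong X^\PP$ as complexes, for every $A'$-bimodule $X$.
\end{proof}

A \emph{reflection} of $X\in D(A^e)$ is a morphism $X\to\overline X$ with $\overline X\in\W$ and with fibre in $\U$. By Lemma~\ref{lem:U}(1), it induces a bijection $\Hom(\overline X,W)\to\Hom(X,W)$ for every $W\in\W$. So any two reflections of $X$ are related by a unique morphism under $X$, and this morphism is invertible.

We show that the reflection of $A$ is a homomorphism of dg algebras. For a dg algebra $A'$, let $\mathrm{Path}(A')$ be the tensor product of $A'$ with the normalized cochain algebra of the interval. It comes with a homomorphism $c\colon A'\to\mathrm{Path}(A')$ and with a surjective homomorphism $\mathrm{Path}(A')\to A'\times A'$, whose kernel is $A'[-1]$ as an $A'$-bimodule. Given $\pi\colon A\to E$ and $g\colon A\to A'$, two homomorphisms $f_0,f_1\colon E\to A'$ under $A$ are \emph{homotopic under $A$} if $(f_0,f_1)$ lifts to a homomorphism $h\colon E\to\mathrm{Path}(A')$ with $h\circ\pi=c\circ g$.

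\begin{theorem}\label{thm:universal}
There exists a homomorphism $\pi\colon A\to\bA$ of non-positive dg algebras with the following properties.
\begin{enumerate}
\item As a morphism in $D(A^e)$, $\pi$ is a reflection of $A$.
\item For any homomorphism $g\colon A\to A'$ with $A'\in\W$, there exists a homomorphism $\overline g\colon\bA\to A'$ with $g=\overline g\circ\pi$. It is unique up to homotopy under $A$.
\item If, in addition, $\fib g\in\U$, then $\overline g$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the $A$-bimodule
\[G=(A\otimes A)[d]\oplus(\PP^\vee\otimes\PP)[d].\]
Since $(\PP^\vee\otimes\PP)^\PP\cong\Gamma\otimes\Gamma$, we have $G\in\U$ and
\[\Hom(G[i],X)\cong H^{-d-i}(X)\oplus H^{-d-i}(X^\PP)\]
for all $X\in D(A^e)$. By \eqref{eq:Pbounds}, $G\in D^{\leq0}$. So we may represent $G$ by a semi-free dg bimodule concentrated in non-positive degrees.

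We construct non-positive dg algebras $A=A^{(0)}\subseteq A^{(1)}\subseteq\cdots$ such that each inclusion has fibre in $\U$. Suppose that $E=A^{(n)}$ is given. Choose a direct sum $N$ of copies of the bimodules $G[i]$, $i\geq0$, and a morphism of dg $A$-bimodules $\xi\colon N\to E$ through which every morphism $G[i]\to E$ in $D(A^e)$ with $i\geq0$ factors. Let $A^{(n+1)}$ be the tensor algebra
\[T_E(E\otimes_AN[1]\otimes_AE).\]
Its differential extends that of $E$ by $\partial(sx)=\xi(x)-s(\partial x)$, where $sx\in N[1]$ corresponds to $x\in N$. This dg algebra is non-positive, and it has the following property.
\begin{itemize}
\item[$(*)$] The extensions to $A^{(n+1)}$ of a dg algebra homomorphism $f\colon E\to E'$ correspond bijectively to the elements $\zeta\in\huaHom^{-1}_{A^e}(N,E')$ with $\partial\zeta=f\circ\xi$.
\end{itemize}

Filter $A^{(n+1)}$ by tensor length. The zeroth term is $E$, and for $r\geq1$ the $r$-th subquotient is
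\[E\otimes_A(N[1]\otimes_AE)^{\otimes_Ar}.\]
These are derived tensor products. Indeed, $N$ is semi-free over $A^e$. So it is $K$-flat as a right module, and $N\otimes_AY$ is $K$-flat as a left module for every left module $Y$. By induction, $A\to E$ has fibre in $\U$, so $E$ and $E^\PP$ belong to $D^{\leq0}$ by Lemma~\ref{lem:U}(4). The same holds for $N$ and $N^\PP$, since $N\in\U$. By Lemma~\ref{lem:U}(3), every subquotient with $r\geq1$ lies in $\U[1]$. So $E\to A^{(n+1)}$ has fibre in $\U$ by Lemma~\ref{lem:U}(2).

Let $\bA=\bigcup_nA^{(n)}$, and let $\pi$ be the inclusion. Again $\fib\pi\in\U$. Since $\xi$ becomes null-homotopic in $A^{(n+1)}$, the inclusion $A^{(n)}\to A^{(n+1)}$ induces zero on $H^i(-)$ and on $H^i((-)^\PP)$ for all $i\leq-d$. Both functors commute with the colimit. Hence $\bA\in\W$, which proves (1).

For (2), we have $H^i\huaHom_{A^e}(N,A')=0$ for all $i\leq0$ and at every stage, because $N\in\U$ and $A'\in\W$. By $(*)$ and the vanishing of $H^0$, the homomorphism $g$ extends successively to all $A^{(n)}$. This gives $\overline g$.

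Let $f_0$ and $f_1$ be two such extensions. We construct a homotopy $h$ by induction, starting with $c\circ g$ on $A^{(0)}$. Suppose that $h$ is defined on $A^{(n)}$, and let $\zeta_0,\zeta_1$ correspond to $f_0,f_1$ under $(*)$. As $N$ is free as a graded bimodule, $(\zeta_0,\zeta_1)$ lifts to some $\zeta\in\huaHom^{-1}_{A^e}(N,\mathrm{Path}(A'))$. Then $h\circ\xi-\partial\zeta$ is a cycle of degree $0$ in $\huaHom_{A^e}(N,A'[-1])$. By the vanishing of $H^{-1}$ above, it equals $\partial\zeta'$ for some $\zeta'$ in that complex. The element $\zeta+\zeta'$ extends $h$ to $A^{(n+1)}$.

In (3), both $\pi$ and $g$ are reflections of $A$, and $\overline g$ is a morphism between them. So it is invertible in $D(A^e)$.
\end{proof}

Represent $\bP=\pi^*\PP$ by $\PP\otimes_A\bA$, and put $\bG=\sigma^{\leq0}\huaEnd_{\bA}(\bP)$ and $\bB=\sigma^{\geq-d+1}\bG$. The functor $-\otimes_A\bA$ gives a homomorphism $\gamma\colon\Gamma\to\bG$, and its truncation is $\rho\colon B\to\bB$.

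\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The dg algebra $\bA$ is $d$-truncated, and $\bP$ is a $(d+1)$-term silting object satisfying \eqref{eq:cond}. The functor $\real_{\bP}\colon D(\bB)\to D(\bA)$ is a triangle equivalence.
\item We have $\pi_*\circ\real_{\bP}\cong\real_\PP\circ\rho_*$. This gives two squares of equivalences, commutative up to natural isomorphism:
\[
\xymatrix@C=3.5em{\Y(\bP)\ar[r]^{\real_{\bP}}\ar[d]_{\rho_*}&\T(\bP)\ar[d]^{\pi_*}\\ \Y(\PP)\ar[r]^{\real_\PP}&\T(\PP)}
\qquad\qquad
\xymatrix@C=4.5em{\X(\bP)\ar[r]^{\real_{\bP}[-d]}\ar[d]_{\rho_*}&\F(\bP)\ar[d]^{\pi_*}\\ \X(\PP)\ar[r]^{\real_\PP[-d]}&\F(\PP).}
\]
All functors in them preserve and reflect finite-dimensionality of cohomology.
\item The maps $H^0(\pi)$ and $H^0(\rho)$ are surjective, and the kernels of $H^*(\pi)$ and $H^*(\rho)$ have square zero. If $\PP$ has length at most $\ell$, then $H^i(\pi)$ is bijective for $i>\ell-d$ and surjective for $i=\ell-d$.
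\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:U}(4), $\pi$ is $\PP$-connected. So $\bP$ is silting by Proposition~\ref{prop:change}(1). Since $\bA\in\W$, both $\bA$ and $\bG$ are $d$-truncated. Hence $\bG\to\bB$ is a quasi-isomorphism, and (1) follows.

For $Y\in D(\bG)$, adjunction gives natural isomorphisms in $D(\Gamma)$:
\[\RHom_A\bigl(\PP,\pi_*(Y\Lt_{\bG}\bP)\bigr)\cong\gamma_*\RHom_{\bA}\bigl(\bP,Y\Lt_{\bG}\bP\bigr)\cong\gamma_*Y.\]
Thus $\pi_*(Y\Lt_{\bG}\bP)\cong\gamma_*Y\Lt_\Gamma\PP$. Taking $Y$ restricted from $\bB$ yields the isomorphism in (2). In each square, the horizontal functors are equivalences by Corollary~\ref{cor:BB}, and $\pi_*$ is one by Proposition~\ref{prop:change}(2). So $\rho_*$ is an equivalence as well. The assertion on dimensions holds for restriction functors, and it holds for $-\Lt_\Gamma\PP$ and $-\Lt_{\bG}\bP$ by Section~\ref{subsec:silt}.

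In (3), the assertions on $\pi$ follow from Proposition~\ref{prop:change}(3) and Lemma~\ref{lem:U}(4). Let $J=\fib\pi$. Then $\fib\gamma\cong J^\PP\in D^{\leq0}$, and $H^i(\rho)=H^i(\gamma)$ for $i>-d$. So $H^0(\rho)$ is surjective. A product of two elements of $\ker H^*(\rho)$ lies in the image of $H^*(J^\PP\Lt_\Gamma J^\PP)\to H^*(B)$, which is zero by \eqref{eq:JJ}.
\end{proof}

%==================================================%
\section{The iterated endomorphism algebras}\label{sec:iter}
%==================================================%

We now connect $\bA$ with the construction of \cite[Section~5]{LZ}. The bimodule $\QQ=\widetilde\QQ\otimes_\Gamma B$ is $K$-projective. Let $\Delta=\sigma^{\leq0}\huaEnd_B(\QQ)$ and $C=\sigma^{\geq-d+1}\Delta$. The left action of $A$ on $\QQ$ gives a homomorphism $\alpha\colon A\to\Delta$, and $\vartheta\colon A\to C$ is its composite with the projection.

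\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item As $A$-bimodules, $\Delta\cong\PP^\vee\Lt_\Gamma B\Lt_\Gamma\PP$, and $C$ is the truncation $\sigma^{\geq-d+1}$ of this object. The fibre of $\vartheta$ belongs to $\U$.
\item The map $H^i(\vartheta^\PP)\colon H^i(\Gamma)\to H^i(C^\PP)$ is zero for $i\leq-d$.
\item The homomorphism $\vartheta$ is a quasi-isomorphism if and only if $\PP$ satisfies \eqref{eq:cond}.
\item We have $\vartheta^*\PP\cong\RHom_B(\QQ,B[d])\Lt_\Delta C$. That is, $\vartheta^*\PP$ arises from $\QQ$ in the way that $\QQ$ arises from $\PP$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Q} and its proof, $\Delta\to\huaEnd_B(\QQ)$ is a quasi-isomorphism, and $\alpha^\PP$ is identified with $p\colon\Gamma\to B$. So $\fib\alpha\in\U_2$. The projection $\Delta\to C$ has fibre in $\U_1$. This proves (1). Since $\vartheta^\PP$ factors through $\Delta^\PP\cong B$, we get (2).

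If $\vartheta$ is a quasi-isomorphism, then so is $\vartheta^\PP$, and (2) implies \eqref{eq:cond}. Conversely, under \eqref{eq:cond}, both $p$ and $\alpha$ are quasi-isomorphisms. Then $\Delta$ is $d$-truncated, so $\vartheta$ is a quasi-isomorphism.

For (4), we have $\alpha^*\PP\Lt_\Delta\QQ\cong\PP\Lt_A\PP^\vee[d]\Lt_\Gamma B\cong B[d]$. Applying the quasi-inverse $\RHom_B(\QQ,-)$ of $-\Lt_\Delta\QQ$ gives $\alpha^*\PP\cong\RHom_B(\QQ,B[d])$.
\end{proof}

By (4) and Proposition~\ref{prop:Q}, we have $\T(\vartheta^*\PP)=\X(\QQ)$ and $\F(\vartheta^*\PP)=\Y(\QQ)$. Thus (3) and the first part of the next corollary extend \cite[Theorem~1.1(4),(5)]{LZ} to non-proper $A$.

\begin{corollary}\label{cor:theta}
\begin{enumerate}
\item The functor $\vartheta_*$ induces equivalences $\X(\QQ)\to\T(\PP)$ and $\Y(\QQ)\to\F(\PP)$.
\item The map $H^0(\vartheta)$ is surjective, and $(\ker H^*(\vartheta))^2=0$. If $\PP$ has length at most $\ell$, then $H^i(\vartheta)$ is bijective for $i>\ell-d$ and surjective for $i=\ell-d$.
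\item The functor $\vartheta_*\colon\dMod C\to\dMod A$ is fully faithful if and only if $H^i(\vartheta)$ is bijective for $i>-d+1$ and surjective for $i=-d+1$. For proper $A$, the same holds for $\dmod$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:theta}(1) and Lemma~\ref{lem:U}(4), $\vartheta$ is $\PP$-connected, and its fibre lies in $D^{\leq\ell-d}$. Now apply Proposition~\ref{prop:change}. Note that $B$ and $C$ are proper if $A$ is.
\end{proof}

The condition in (3) is automatic for $d=1$. In \cite[Example~5.4]{LZ}, where $d=2$, it fails because $H^0(\vartheta)$ is not injective.

Let $(A_0,\PP_0)=(A,\PP)$. Given $(A_n,\PP_n)$, let $\vartheta_n\colon A_n\to A_{n+1}$ be the associated homomorphism $\vartheta$, and put $\PP_{n+1}=\vartheta_n^*\PP_n$.

\begin{theorem}\label{thm:tower}
\begin{enumerate}
\item There exists a quasi-isomorphism $\bA\to\colim A_n$ of dg algebras under $A$.
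\item If one $\vartheta_n$ is a quasi-isomorphism, then so are all later ones.
\item If $A$ is proper and $\PP$ has length at most $1$, then $\vartheta_n$ is a quasi-isomorphism for all $n\geq\dim H^{-d+1}(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:theta}(1) and Lemma~\ref{lem:U}(5), each $\vartheta_n$ has fibre in $\U(\PP)$ as a morphism of $A$-bimodules. By Lemma~\ref{lem:U}(2), so does $A\to\colim A_n$. Each $A_n$ is $d$-truncated. By Proposition~\ref{prop:theta}(2), the maps $H^i(A_n^\PP)\to H^i(A_{n+1}^\PP)$ vanish for $i\leq-d$. Hence $\colim A_n\in\W$, and (1) follows from Theorem~\ref{thm:universal}(3).

If $\vartheta_n$ is a quasi-isomorphism, then $\PP_n$ satisfies \eqref{eq:cond} by Proposition~\ref{prop:theta}(3), and hence so does $\PP_{n+1}$. This gives (2).

In (3), every $\PP_n$ has length at most $1$. By Corollary~\ref{cor:theta}(2), $H^i(\vartheta_n)$ is bijective for $i\neq-d+1$ and surjective for $i=-d+1$. So $\dim H^{-d+1}(A_n)$ drops at each step at which $\vartheta_n$ is not a quasi-isomorphism. We conclude by (2).
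\end{proof}

%==================================================%
\section{Failure of properness}\label{sec:proper}
%==================================================%

If $A$ is proper, then so is every $A_n$. We show that their colimit need not be. In both examples, the mechanism is the infinite chain of extensions in a tube of rank two; for the role of tubes in joining $t$-structures, see \cite{BPP}.

\subsection{Three-term silting objects}\

\begin{theorem}\label{thm:infinite}
For every $d\geq2$, there exist a proper $d$-truncated non-positive dg algebra $A$ and a $3$-term silting object $\PP\in\per A$ such that $H^{-d+1}(\bA)$ is infinite-dimensional. In particular, no $\vartheta_n$ is a quasi-isomorphism. For $d=2$, the algebra $A$ is concentrated in degree zero.
\end{theorem}

The algebra $A$ will be a trivial extension $\Lambda\ltimes X$. Trivial extensions were also used in \cite{HH}, to obtain long finite iterations for $d=1$. We first construct $\Lambda$, together with a family of $\Lambda$-bimodules for which membership in $\U$ and $\W$ can be read off.

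Let $\Sigma$ be the path algebra of $1\to0\leftarrow2$. Put $\langle0\rangle=\{1,2\}$, $\langle1\rangle=\{1\}$ and $\langle2\rangle=\{2\}$. The injective $\Sigma$-modules have the resolutions
\begin{equation}\label{eq:res}
0\to P_0\to\bigoplus_{i\in\langle u\rangle}P_i\to I_u\to0,\quad u=0,1,2.
\end{equation}
Let $K$ be the Kronecker algebra. By \cite{Be}, we identify $\per K$ with $D^b(\operatorname{coh}\mathbb P^1)$ and $\per(K\otimes K)$ with $D^b(\operatorname{coh}(\mathbb P^1\times\mathbb P^1))$, compatibly with the external tensor product $\boxtimes$. Each $T_m=\OO(2m)\oplus\OO(2m+1)$ generates $\per K$. The complex $\RHom(T_m,T_n)$ is concentrated in degrees $0$ and $1$, and in degree $0$ if $m\leq n$.

Consider the following objects of $\per(\Sigma\otimes K)$:
\begin{align*}
M_1&=(P_0\boxtimes T_0)\oplus((P_1\oplus P_2)\boxtimes T_1),&
R_1&=(I_0\boxtimes T_1)\oplus((I_1\oplus I_2)\boxtimes T_2),\\
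M_2&=(P_0\boxtimes T_1)\oplus((P_1\oplus P_2)\boxtimes T_2),&
R_2[1]&=(I_0\boxtimes T_0)\oplus((I_1\oplus I_2)\boxtimes T_1).
\end{align*}
For $i=1,2$, we have $\RHom(P_i,P_0)=0=\RHom(I_i,I_0)$. So all four objects are tilting, by the K\"unneth formula. The complexes $\RHom(P_u,I_v)$ lie in $D^{\leq0}$, and the complexes $\RHom(I_v,P_u)$ lie in $D^{\leq1}$. It follows that
\begin{align*}
\RHom(M_1,R_1)&\in D^{\leq0},&\RHom(R_1,M_1)&\in D^{\leq2},\\
\RHom(M_2,R_2[1])&\in D^{\leq1},&\RHom(R_2[1],M_2)&\in D^{\leq1}.
\end{align*}
Let $\Lambda_i=\End(M_i)$, and regard $R_i$ as a complex over $\Lambda_i$ via $\RHom(M_i,-)$. By Lemma~\ref{lem:term}, $R_1$ and $R_2[2]$ are $3$-term. Hence
\[\RR=R_1\oplus\RHom_{\Lambda_2}(R_2,\Lambda_2)\]
is a $3$-term tilting complex over $\Lambda=\Lambda_1\times\Lambda_2^{\op}$. As $d\geq2$, we may regard it as $(d+1)$-term. A complex $X$ of $\Lambda_1\otimes\Lambda_2$-modules is a $\Lambda_2^{\op}$-$\Lambda_1$-bimodule, and so a $\Lambda$-bimodule. For such $X$, we have $X^\RR\cong\RHom(R_1\boxtimes R_2,X)$ as complexes.

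Let $\delta\colon\mathbb P^1\to\mathbb P^1\times\mathbb P^1$ be the diagonal, and let $\Omega=\delta_*\OO(3)[1]$. We define a triangle functor, which preserves coproducts, by
\[\Phi\colon D(\Sigma\otimes\Sigma)\to D(\Lambda_1\otimes\Lambda_2),\qquad\Phi(V)=\RHom(M_1\boxtimes M_2,V\boxtimes\Omega).\]
For $V\in D(\Sigma\otimes\Sigma)$, write $V_{uv}=\RHom(P_u\boxtimes P_v,V)$ and $V^{uv}=\RHom(I_u\boxtimes I_v,V)$.

\begin{lemma}\label{lem:Phi}
There exist nonzero finite-dimensional vector spaces $E_{uv}$ and $E'_{uv}$ such that, as complexes,
\begin{align*}
\Phi(V)&\cong(V_{00}\otimes E_{00})[1]\oplus\bigoplus_{(u,v)\neq(0,0)}V_{uv}\otimes E_{uv},\\
\Phi(V)^\RR&\cong(V^{00}\otimes E'_{00})[2]\oplus\bigoplus_{(u,v)\neq(0,0)}(V^{uv}\otimes E'_{uv})[1].
\end{align*}
\end{lemma}

\begin{proof}
The complex $\RHom(T_m\boxtimes T_n,\Omega)$ is the direct sum of the complexes $\mathrm R\Gamma(\mathbb P^1,\OO(3-2m-2n-e))[1]$ for $e=0,1,1,2$. If $m+n=1$, it is nonzero and concentrated in degree $-1$. If $m+n\geq2$, it is nonzero and concentrated in degree $0$. In both $M_1\boxtimes M_2$ and $R_1\boxtimes R_2[1]$, the summand indexed by $(u,v)=(0,0)$ has $m+n=1$, and all other summands have $m+n\geq2$. The K\"unneth formula completes the proof.
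\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
A $\Sigma\otimes\Sigma$-module $V$ with $V_{00}=0$ is an arbitrary representation of the octagon
\[
\xymatrix@R=1.4em@C=2.2em{
V_{11}\ar[r]\ar[d]&V_{10}&V_{12}\ar[l]\ar[d]\\
V_{01}&&V_{02}\\
V_{21}\ar[r]\ar[u]&V_{20}&V_{22}.\ar[l]\ar[u]}
\]
By \eqref{eq:res}, $V^{uv}$ is then the complex in degrees $0$ and $1$
\begin{equation}\label{eq:Vuv}
\bigoplus_{i\in\langle u\rangle,\,j\in\langle v\rangle}V_{ij}\longrightarrow\bigoplus_{i\in\langle u\rangle}V_{i0}\oplus\bigoplus_{j\in\langle v\rangle}V_{0j},
\end{equation}
whose components are the arrows of the octagon. We use three such representations.

First, let $S$ be the simple representation at the vertex $11$. By Lemma~\ref{lem:Phi}, $\Phi(S)$ is a finite-dimensional module in degree $0$, and $\Phi(S)^\RR\in D^{\leq-1}$. Put
\[X=\Phi(S)[d-2],\qquad A=\Lambda\ltimes X,\qquad\PP=\RR\Lt_\Lambda A.\]
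Then $A$ is proper, non-positive and $d$-truncated, and it is concentrated in degree $0$ if $d=2$. By \eqref{eq:End}, $\RHom_A(\PP,\PP)\cong\Lambda^\RR\oplus X^\RR\in D^{\leq0}$. So $\PP$ is a $3$-term silting object.

Second, let $L$ have $\kk$ at all eight vertices and identities on all arrows. There is an exact sequence
\[0\to P_0\boxtimes P_0\to I_0\boxtimes I_0\to L\to0.\]
By Lemma~\ref{lem:Phi}, $\Phi(P_0\boxtimes P_0)[1]$ is concentrated in degree $-2$. The complex $(I_0\boxtimes I_0)^{uv}$ is $\kk$ for $(u,v)=(0,0)$ and zero otherwise. So $\Phi(I_0\boxtimes I_0)^\RR$ is also concentrated in degree $-2$. Hence
\begin{equation}\label{eq:L}
\Phi(L)[d-2]\in\U(\RR).
\end{equation}

Third, let $Z$ have the polynomial ring $\kk[s]$ at all eight vertices. The arrow $Z_{11}\to Z_{10}$ is multiplication by $s$, the arrow $Z_{11}\to Z_{01}$ is multiplication by $s+1$, and the other six arrows are identities. For $(u,v)=(0,0)$, the map \eqref{eq:Vuv} is
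\[(x_{11},x_{12},x_{21},x_{22})\mapsto(sx_{11}+x_{12},\ x_{21}+x_{22},\ (s+1)x_{11}+x_{21},\ x_{12}+x_{22}).\]
It has determinant $\pm1$, so $Z^{00}=0$. For the other pairs $(u,v)$, the map \eqref{eq:Vuv} is a restriction of this one and is therefore injective. So $Z^{uv}$ is concentrated in degree $1$. By Lemma~\ref{lem:Phi}, both $\Phi(Z)$ and $\Phi(Z)^\RR$ are concentrated in degree $0$. Hence
\begin{equation}\label{eq:Z}
\Phi(Z)[d-1]\in\W(\RR).
\end{equation}

For $n\geq0$, let $Z_n\subseteq Z$ consist of the polynomials of degree less than $n$ at the vertex $11$, and of degree at most $n$ at the other vertices. Then $Z_n/Z_{n-1}\cong L$ for $n\geq1$. There are exact sequences
\[0\to Z_0\to L\to S\to0\quad\text{and}\quad0\to\bigoplus_nZ_n/Z_0\to\bigoplus_nZ_n/Z_0\to Z/Z_0\to0.\]
By \eqref{eq:L} and the second sequence, $\Phi(Z/Z_0)[d-2]\in\U(\RR)$. The first sequence gives a morphism $S\to Z_0[1]$ with fibre $L$, and $Z_0[1]\to Z[1]$ has fibre $Z/Z_0$. So the composite induces a morphism $X\to\Phi(Z)[d-1]$ with fibre in $\U(\RR)$. By \eqref{eq:Z}, it is a reflection of $X$.

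Since $\RR$ is tilting, $\Lambda\in\W(\RR)$. Thus $\Lambda\oplus\Phi(Z)[d-1]$ is a reflection of the $\Lambda$-bimodule $A=\Lambda\oplus X$. By Lemma~\ref{lem:U}(5), so is $\bA$. Therefore
\[\bA\cong\Lambda\oplus\Phi(Z)[d-1]\quad\text{in }D(\Lambda^e),\]
and $H^{-d+1}(\bA)$ is infinite-dimensional by Lemma~\ref{lem:Phi}. As all $A_n$ are proper, Theorem~\ref{thm:tower}(1),(2) show that no $\vartheta_n$ is a quasi-isomorphism.
\end{proof}

\subsection{No proper replacement}\

One might hope to keep properness by giving up the universal property. This is not possible in general.

\begin{theorem}\label{thm:noproper}
For every $d\geq6$, there exist a proper $d$-truncated non-positive dg algebra $A$ and a $(d+1)$-term silting object $\PP\in\per A$ for which there is no homomorphism $g\colon A\to A'$ such that
\begin{enumerate}
\item $A'$ is a proper $d$-truncated non-positive dg algebra,
\item $\PP'=g^*\PP$ is a silting object satisfying \eqref{eq:cond}, and
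\item $g_*$ induces equivalences from $\T(\PP')\cap\dmod A'$ to $\T(\PP)\cap\dmod A$ and from $\F(\PP')\cap\dmod A'$ to $\F(\PP)\cap\dmod A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the path algebra, without relations, of the quiver
\[\xymatrix@R=0.8em{&2\ar[dr]^{a'}\\1\ar[ur]^{a}\ar[dr]_{b}&&4&0.\ar[l]\\&3\ar[ur]_{b'}}\]
For an arrow $x\colon i\to j$, put $E_x=\cone(P_j\to P_i)$. We also have
\[I_3\cong\cone\bigl(P_2\oplus P_4\xrightarrow{(a,\,bb')}P_1\bigr),\qquad I_2\cong\cone\bigl(P_3\oplus P_4\xrightarrow{(b,\,aa')}P_1\bigr).\]
These presentations give the table below. The entry in row $X$ and column $Y$ is the single degree in which $\RHom(X,Y)$ is concentrated, and a dot means that $\RHom(X,Y)=0$.
\[
\begin{array}{c|ccccccccc}
&E_a&I_3&P_2&E_b&P_0&E_{a'}&I_2&P_3&E_{b'}\\\hline
E_a&0&0&1&\cdot&\cdot&1&\cdot&\cdot&\cdot\\
I_3&\cdot&0&1&1&1&1&\cdot&1&\cdot\\
P_2&\cdot&\cdot&0&0&\cdot&0&0&\cdot&\cdot\\
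E_b&\cdot&\cdot&\cdot&0&\cdot&\cdot&0&1&1\\
P_0&\cdot&\cdot&\cdot&\cdot&0&\cdot&\cdot&\cdot&\cdot\\
E_{a'}&1&\cdot&\cdot&\cdot&1&0&0&1&\cdot\\
I_2&1&\cdot&1&\cdot&1&\cdot&0&1&1\\
P_3&0&0&\cdot&\cdot&\cdot&\cdot&\cdot&0&0\\
E_{b'}&\cdot&0&1&1&1&\cdot&\cdot&\cdot&0
\end{array}
\]
Put
\begin{align*}
M&=E_a[-d-1]\oplus I_3[1-d]\oplus P_2[2-d]\oplus E_b[4-d]\oplus P_0,\\
M'&=E_{a'}[2-d]\oplus I_2[-2]\oplus P_3[-1]\oplus E_{b'}[1]\oplus P_0[3].
\end{align*}
The presentations above show that each of them generates $\per\Sigma$. By the table, the nonzero cohomology occurs in the following degrees:
\begin{align*}
\RHom(M,M)&\colon\ 0,\,-2,\,2-d;\\
\RHom(M',M')&\colon\ 0,\,-1,\,-2,\,-4,\,4-d,\,-d;\\
\RHom(M,M')&\colon\ 0,\,-2,\,-3,\,6-d,\,4-d,\,3-d,\,-1-d;\\
\RHom(M',M)&\colon\ -1,\,2,\,3,\,4,\,3-d,\,d-3,\,d-2,\,d.
\end{align*}
So $M$ and $M'$ are silting, and $A=\sigma^{\leq0}\huaEnd_\Sigma(M)$ is proper and $d$-truncated. Since $d\geq6$, Lemma~\ref{lem:term} shows that $\PP=\RHom(M,M')$ is a $(d+1)$-term silting object in $\per A$. We identify $D(A)$ with $D(\Sigma)$, so that $A=M$ and $\PP=M'$.

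Suppose that $g$ satisfies (1)--(3). We claim that $\sigma_\PP^{\geq1}(\eta_A)$ and $\sigma^{\geq-d+1}(\eta_\PP)$ are invertible. The first is a morphism $u\colon\sigma_\PP^{\geq1}A\to g_*\sigma_{\PP'}^{\geq1}A'$ in $\F(\PP)\cap\dmod A$. For $V\in\F(\PP')\cap\dmod A'$, the composite
\[\Hom(\sigma_{\PP'}^{\geq1}A',V)\xrightarrow{g_*}\Hom(g_*\sigma_{\PP'}^{\geq1}A',g_*V)\xrightarrow{-\circ u}\Hom(\sigma_\PP^{\geq1}A,g_*V)\]
is the adjunction bijection $\Hom(A',V)\cong\Hom(A,g_*V)$. By (3) and the Yoneda Lemma, $u$ is invertible. The same argument in $\T(\PP)\cap\dmod A$ applies to the second morphism.

Let $Y=g_*g^*P_0$, with unit $P_0\to Y$. Since $P_0$ is a summand of $M$ and $P_0[3]$ is a summand of $M'$, the claim shows that the unit induces bijections
\begin{align*}
\Hom(M',P_0[i])&\cong\Hom(M',Y[i])&&\text{for }i\geq1,\\
\Hom(M,P_0[3+i])&\cong\Hom(M,Y[3+i])&&\text{for }i\geq-d+1.
\end{align*}
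By (1) and (2), we also have $\Hom(M,Y[-d])=0$ and $\Hom(M',Y[3-d])=0$. Passing to the summands $E_{b'}[1]$, $E_b[4-d]$, $E_a[-d-1]$ and $E_{a'}[2-d]$, in this order, and using the table, we obtain
\begin{equation}\label{eq:vanish}
\Hom(E_{b'},Y)=\Hom(E_b,Y)=0,\qquad\Hom(E_a,Y[1])=\Hom(E_{a'},Y[1])=0.
\end{equation}
Moreover, the map $\Hom(E_{b'},P_0[1])\to\Hom(E_{b'},Y[1])$ is bijective.

By (1), $V=H^0(Y)$ is a finite-dimensional representation. For each arrow $x\colon i\to j$, there is an exact sequence, natural in $Y$:
\[\Hom(E_x,Y)\to V_i\xrightarrow{x}V_j\to\Hom(E_x,Y[1]).\]
By \eqref{eq:vanish}, $b$ and $b'$ are injective on $V$, while $a$ and $a'$ are surjective. For $P_0$ in place of $Y$, the map $(P_0)_4\to\Hom(E_{b'},P_0[1])$ is nonzero, because $(P_0)_3=0$ and $(P_0)_4=\kk$. By naturality, $V_4\to\Hom(E_{b'},Y[1])$ is nonzero. So $b'$ is not surjective on $V$. Therefore
\[\dim V_4\leq\dim V_2\leq\dim V_1\leq\dim V_3<\dim V_4,\]
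a contradiction.
\end{proof}

\end{document}
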